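# A short count for $i$-block transitive tilings by convex pentagons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The search that produced the 15th type of convex pentagonal tile rests on a theorem of Mann, McLoud-Mann, and Von Derau, which gives the numbers of vertices and edges per tile in an $i$-block transitive tiling. We prove this theorem and its two corollaries from a single area inequality, without periodicity, the Normality Lemma, or Euler's formula. We also verify by hand that the Type 15 pentagon is new and admits a 3-block transitive tiling, and we classify the pentagons that admit 1-block transitive tilings. We do not reprove the exhaustive computer search for $i=2$ and $i=3$.

*Keywords:* tiling, pentagon

## 1. Preliminaries

Throughout, $\mathscr T$ is a *tiling* by congruent convex pentagons: its closed *tiles* cover the plane and have disjoint interiors. By area, a bounded set meets only finitely many tiles. A *vertex* is a point lying in three or more tiles, and the number of these tiles is its *valence*. The vertices cut the tile boundaries into *edges*, each lying in exactly two tiles.

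The vertices on a tile are its *nodes*. They are its five *corners* and possibly some *flat* nodes inside its *sides*, where the tile has angle $\pi$. A tile with $k$ nodes has $k$ edges, and its angles at those nodes sum to $(k-2)\pi$.

Fix a point $O$, and let $D(r)$ be the closed disk of radius $r$ about $O$. The *patch* $\mathscr A(r)$ consists of the tiles that meet $D(r)$ and the tiles in any holes these enclose. If $\delta$ is at least the diameter of a tile, then
$$D(r)\subset\bigcup\mathscr A(r)\subset D(r+\delta). \tag{1}$$
Indeed, the exterior of $D(r+\delta)$ is connected and unbounded, and it avoids the tiles that meet $D(r)$, so it contains no point of a hole.

Write $t(r)$, $e(r)$, and $v(r)$ for the numbers of tiles, edges, and vertices in the patch. The tiling is *balanced* when the limits
$$v(\mathscr T)=\lim_{r\to\infty}\frac{v(r)}{t(r)},\qquad e(\mathscr T)=\lim_{r\to\infty}\frac{e(r)}{t(r)}$$
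both exist.

### 1.1. Convex Pentagons and Their Blocks

Label the corners of a pentagon $A,\dots,E$ in cyclic order, and put $a=EA$, $b=AB$, $c=BC$, $d=CD$, $e=DE$. Reinhardt [5] found the five types of pentagon that admit *tile-transitive* tilings, in which the symmetries of the tiling act transitively on the tiles. Up to relabeling, they are as follows.

| Type | Angles | Sides |
|---|---|---|
| 1 | $D+E=\pi$ | |
| 2 | $C+E=\pi$ | $a=d$ or $c=e$ |
| 3 | $A=C=D=2\pi/3$ | $a=b,\ d=c+e$ |
| 4 | $A=C=\pi/2$ | $a=b,\ c=d$ |
| 5 | $A=\pi/3,\ C=2\pi/3$ | $a=b,\ c=d$ |

Kershner, James, Rice, and Stein added Types 6–14; these are listed in [3], and the early history is told in [6]. Mann, McLoud-Mann, and Von Derau [3] found Type 15. A later computer search by Rao [4] showed that the list is complete.

The tiling $\mathscr T$ is *$i$-block transitive* if its tiles can be grouped into *blocks*, each a topological disk made of $i$ pentagons, that are permuted transitively by a group of symmetries of $\mathscr T$, and if $i$ is the least number for which this is possible. As in the proof in [3], the symmetries must respect the pentagons and not just the outlines of the blocks. Otherwise different blocks could have different numbers of nodes.

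Our main subject is Theorem 3 of [3], the one theorem proved in that article, together with its Corollaries 1 and 2. These bound the search carried out there. Section 2 proves them in full. Section 3 and Appendix A recover two outcomes of the search by hand, and Section 4 states what is left to the computer.

## 2. Counting in $i$-Block Transitive Tilings

Let $\mathscr T$ be $i$-block transitive.

**Lemma 1 (The Sharing Lemma).** *Let $X$ be a set of tiles, edges, or vertices of $\mathscr T$, and let $x(r)$ count its members in $\mathscr A(r)$. Suppose each member divides one unit, in nonnegative shares, among the tiles containing it, and every block receives the same total $w$. Then*
$$\lim_{r\to\infty}\frac{x(r)}{t(r)}=\frac wi .$$
*In particular, any two such ways of sharing give the same $w$.*

*Proof.* Let a block have area $K$ and diameter $\delta$, and let $r>\delta$. The blocks contained in $D(r)$ cover $D(r-\delta)$, and by (1) they are paid only by members in the patch. Members in the patch pay only blocks contained in $D(r+2\delta)$, again by (1). Hence
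$$w\,\frac{\pi(r-\delta)^2}{K}\ \le\ x(r)\ \le\ w\,\frac{\pi(r+2\delta)^2}{K}, \tag{2}$$
so $x(r)/r^2\to\pi w/K$. The case in which each tile pays itself gives $t(r)/r^2\to\pi i/K$. Divide. ∎

**Theorem 1** ([3, Theorem 3]). *Let the pentagons of a block have $n$ nodes in all, a node being counted once for each of these pentagons on which it lies. Let $\alpha_1,\dots,\alpha_n$ be their valences in $\mathscr T$. Then $\mathscr T$ is balanced, and*
$$v(\mathscr T)=\frac1i\sum_{j=1}^n\frac1{\alpha_j},\qquad e(\mathscr T)=\frac n{2i}.$$

*Proof.* Let each vertex and each edge divide its unit equally among the tiles containing it. Every block receives $\sum 1/\alpha_j$ from the vertices and $n/2$ from the edges. Apply Lemma 1. ∎

**Corollary 1** ([3, Corollaries 1 and 2]). *In the same notation,*
$$\sum_{j=1}^n\frac1{\alpha_j}=\frac{n-2i}{2}\qquad\text{and}\qquad 5i\le n\le 6i. \tag{3}$$

*Proof.* Let each vertex instead pay $\theta/2\pi$ to a tile whose angle there is $\theta$. A tile with $k$ nodes receives $(k-2)/2$, so a block receives $(n-2i)/2$. By Lemma 1 this equals $\sum 1/\alpha_j$. Since each $\alpha_j\ge3$, we get $(n-2i)/2\le n/3$, that is, $n\le6i$. Counting corners gives $n\ge5i$. ∎

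Symmetry was used only to ensure that all blocks receive the same totals. The results therefore also hold for nonperiodic tilings by congruent blocks, provided $n$ and $\sum1/\alpha_j$ are the same for every block. Inequality (2) shows in addition that the limits are approached with error $O(1/r)$.

### 2.1. Comparison with Earlier Proofs

The proof in [3] quotes three facts from the general theory in [2]: tile-transitive tilings are periodic, normal periodic tilings are balanced, and $t(r+s)/t(r)\to1$ for fixed $s$ (the Normality Lemma). It then compares nested patches. Its corollaries need a fourth fact, Euler's Theorem for Tilings. Sugimoto [7] obtains related identities from the theory of strongly balanced tilings.

The closest direct argument we know is that of Yang and Wang [8, Section 2], written for a different problem. They count tiles by area as we do, and then apply Euler's formula to a finite graph whose boundary vertices, boundary edges, and components must be estimated.

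The individual ideas used here are not new. The shares $1/\alpha_j$ appear in [3], and sharing is the familiar device of discharging, or mass transport. Double counting of angles is classical and is used, for example, in [1]. Rao [4] counts labeled corners in a similar way. The simplification is that the one inequality (2) gives both the existence and the values of the limits. It replaces all four quoted facts and leaves no boundary terms to estimate.

## 3. The Type 15 Pentagon

The pentagon below and its 3-block are due to [3], where the tiling is obtained from the classification of isohedral tilings. We check it directly by stacking strips.

**Theorem 2.** *The pentagon with*
$$(A,B,C,D,E)=(60^\circ,135^\circ,105^\circ,90^\circ,150^\circ),\qquad (a,b,c,d,e)=(4,\,2,\,\sqrt2+\sqrt6,\,2,\,2)$$
*is of none of Types 1–14. It admits a 3-block transitive tiling with exactly three transitivity classes of tiles.*

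*Proof.* Each of Types 1–6 and 10–14 has two supplementary angles, and each of Types 7–9 has four equal sides. This pentagon has neither property.

*The block.* Put $s=\sqrt3$, $O=(0,0)$, and
$$\begin{aligned}
p_1&=(0,-2), & p_2&=(2+s,-3), & p_3&=(2+2s,-2),\\
p_4&=(2,0), & p_5&=(0,2s), & p_6&=(-s,1+2s),\\
p_7&=(-1-s,1+s), & p_8&=(-1-2s,s), & p_9&=(-2s,0).
\end{aligned}$$
Let $q=(1,s)$, the midpoint of $p_4p_5$. Consider these three pentagons.

| | Corners $A,B,C,D,E$ | Directions of $EA,AB,BC,CD,DE$ |
|---|---|---|
| $P_1$ | $p_1,O,p_7,p_8,p_9$ | $330^\circ,90^\circ,135^\circ,210^\circ,300^\circ$ |
| $P_2$ | $p_4,O,p_7,p_6,p_5$ | $300^\circ,180^\circ,135^\circ,60^\circ,330^\circ$ |
| $P_3$ | $p_3,p_2,p_1,O,p_4$ | $330^\circ,210^\circ,165^\circ,90^\circ,0^\circ$ |

Each has the stated angles and sides. They lie in the three sectors at $O$ bounded by the rays through $p_4$, $p_7$, and $p_1$. So they do not overlap, and their union is the polygon $\mathscr B=p_1p_2\cdots p_9$.

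*One strip.* Define a half-turn $h$, a glide reflection $g$, and a translation $\tau=g^2$ by
$$\begin{aligned}
h(x,y)&=(2+s-x,\ -5-y),\\
g(x,y)&=(x+1+s,\ 1+3s-y),\\
\tau(x,y)&=(x+2+2s,\ y).
\end{aligned}$$
Then $\tau$ carries the arc $p_1p_9p_8$ to $p_3p_4q$. The remaining boundary arcs of $\mathscr B$ are $p_1p_2p_3$ and $p_8p_7p_6p_5q$. Their images under the powers of $\tau$ form curves $L$ and $U$, respectively. Both are graphs over the $x$-axis, with $y\le-2$ on $L$ and $y\ge s$ on $U$.

Along $p_1p_9p_8$ the height increases strictly from $-2$ to $s$. The translates of this arc are therefore disjoint, and they cut the strip $S$ between $L$ and $U$ into the polygons $\tau^l\mathscr B$, $l\in\mathbb Z$.

*Stacking the strips.* The half-turn $h$ interchanges $p_1$ and $p_2$, sends $p_3$ to $\tau^{-1}p_2$, and satisfies $h\tau=\tau^{-1}h$. Thus $hL=L$, and $S$ and $hS$ together fill the region between $hU$ and $U$. The glide $g$ carries $p_8p_7p_6$ to $p_6p_5q$, so $gU=U$. Hence the map
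$$gh(x,y)=(3+2s-x,\ y+6+3s)$$
carries the lower boundary $hU$ of this region onto its upper boundary $U$. The images of the region under the powers of $gh$ therefore fill the plane without overlap. So the blocks
$$(gh)^j h^\varepsilon\tau^l\mathscr B\qquad(j,l\in\mathbb Z,\ \varepsilon\in\{0,1\})$$
tile the plane. These isometries form the group $\langle g,h\rangle$, because $\langle\tau\rangle$ is normal in that group and $g,h$ are involutions modulo $\langle\tau\rangle$. This group preserves the tiling by pentagons and is transitive on the blocks.

*Three classes.* The longest side of $P_2$ contains the vertex $q=\tau p_8$ in its interior. The longest sides of $P_3$ and $\tau P_1$ coincide, so they contain no vertex in their interiors. The right-angled corner $q$ of $\tau P_1$ is a flat node of another tile, whereas the right-angled corner $O$ of $P_3$ is not. Thus $P_1,P_2,P_3$ are pairwise inequivalent, and no smaller block is possible. ∎

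## 4. Future Work: Exhaustion for $i=2,3$

The article [3] also reports, on the strength of a computer enumeration, that every pentagon admitting a 2- or 3-block transitive tiling is of one of Types 1–15. We have no simpler proof of that statement, which still rests on the computations in [3] or [4]. Appendix A shows that for $i=1$ the Sharing Lemma can replace the enumeration of isohedral types. We do not know whether the same approach can be kept short for larger blocks.

## Appendix A. The case $i=1$

**Theorem 3** (Reinhardt [5]). *A convex pentagon that admits a tile-transitive tiling is of one of Types 1–5.*

Label one tile $P$, and copy its labels to each other tile by some symmetry of $\mathscr T$. By (3), the valences of the nodes of $P$ are $\langle3^3.4^2\rangle$, $\langle3^4.6\rangle$, or $\langle3^6\rangle$, in some order. We compare different ways of sharing by means of Lemma 1.

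### A.1. $n=5$: No flat nodes

Here every side is a single edge.

**Valences $\langle3^3.4^2\rangle$.** Let the 4-valent vertices share first equally and then by angle. It follows that the two 4-valent corners of $P$ sum to $\pi$. If they are adjacent, $P$ is of Type 1. So call them $C$ and $E$, and assume $a\ne d$, since otherwise $P$ is of Type 2.

Consider the vertex at $A$. Only the side $b$ has two 3-valent ends, so the tile across $b$ has $A$ or $B$ at this vertex. Both edges of the third tile there lead to 4-valent vertices, so its corner is $D$. Its sides $d,e$ are thus matched with $a,a$ or with $a,c$. As $a\ne d$, we get $e=a$ and $d=c\neq a$.

Now corners $C$ and $E$ at a common vertex cannot share an edge. Each 4-valent vertex therefore has four corners $C$ or four corners $E$. So $C=E=\pi/2$, and $P$ is of Type 4.

**Valences $\langle3^4.6\rangle$.** Call the 6-valent corner $A$. Six corners $A$ meet there, so $A=\pi/3$. Call a 3-valent vertex *near* if an edge joins it to a 6-valent vertex. There is only one such edge, since no tile has two 6-valent nodes. The two tiles along it have $B$ or $E$ at the near vertex, and the third has $C$ or $D$.

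If each near vertex pays $1/2$ to each of the first two tiles, $P$ receives $1$. Comparing with equal shares shows that $P$ has exactly three near nodes, say $B$, $E$, and $D$. The remaining 3-valent vertices have only corners $C$, so $C=2\pi/3$.

At the vertex at $D$, the other two corners come from $\{B,E\}$. The edge $d$ leads to a vertex that is not near, so it is matched with the side $c$ of a corner $B$. The edge $e$ leads to a near vertex, so it is matched with the side $e$ of a corner $E$. These corners $B$ and $E$ share their remaining sides $b$ and $a$. Thus $c=d$ and $a=b$, and $P$ is of Type 5.

### A.2. $n=6$: One flat node

All vertices are 3-valent, and $P$ has one flat node $F$. Color a vertex *red* if it is flat in some tile, which is then unique, and *blue* otherwise. Let the red vertices pay in three ways: wholly to that tile, equally, and by angle. Lemma 1 shows that $P$ has exactly three red nodes and that its angles there sum to $2\pi$. The two red corners are therefore supplementary. Unless $P$ is of Type 1, we may call them $C$ and $E$. Then $A,B,D$ are blue and $A+B+D=2\pi$.

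**$F$ is not on $b$.** After reflecting the labels if necessary, $F$ is on $c$ or $d$. The only red–red edge of $P$ is $FC$, and the only blue–blue edge is $AB$. At a red vertex, the tile across the red–red edge of the flat tile has corner $C$. The third tile has two edges leading to blue vertices, so it has corner $E$.

Likewise, at the vertex at $A$, the tile across $AB$ has $A$ or $B$, and the third tile $Q$ has $D$. Let $R$ be the tile across the edge $DE$ of $Q$. It has $A$ or $B$ at the blue end of this edge, and $C$ or $F$ at the red end. The only red node adjacent to $A$ is $E$, so $R$ has $B$ at the blue end.

- If $F$ is on $d$, this edge of $R$ is $BC$, so $c=e$.
- If $F$ is on $c$, this edge of $R$ is $BF$. The edge $EA$ of $Q$ is then the edge $CD$ of the remaining tile at that red vertex, so $a=d$.

In both cases $P$ is of Type 2.

**$F$ is on $b$.** Every edge now has exactly one red end. At a red vertex, call the two edges of the flat tile *bars* and the third edge the *stem*. Each of the corners $C,E$ lies between a bar and a stem. All red vertices are equivalent under symmetries, so all stems have the same length.

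Every bar has length $|AF|$ or $|BF|$. The tiles across $AF$ and $BF$ show that both lengths occur among the bars at $C$ and $E$. These two bars therefore have total length $b$. There are three possibilities.

- *The stems of $P$ are $c,e$ or $d,a$.* Then $P$ is of Type 2.
- *The stems are $c,a$.* Then $a=c$ and $b=d+e$. Since $A+B>\pi$, we have $\cos A+\cos B<0$. Projection onto the line $AB$ gives
$$|CE|\ge b-a(\cos A+\cos B)>d+e,$$
contradicting the triangle inequality.
- *The stems are $d,e$.* Then $d=e$ and $b=a+c$. Both edges at $D$ are stems, while all edges at $A$ and $B$ are bars. A blue vertex thus has either three corners $D$ or three corners from $\{A,B\}$. The first kind gives $D=2\pi/3$, so $A+B=4\pi/3$. The second kind then gives $A=B=2\pi/3$. Hence $P$ is of Type 3.

This proves Theorem 3. ∎
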